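\documentclass[a4paper,11pt]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\half}{\tfrac12}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gh}{\mathsf{gh}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{The Moyal cohomology of first class constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

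\begin{document}

\maketitle

\begin{abstract}
  Getzler showed that the classes of negative degree in the
  Batalin--Fradkin--Vilkovisky cohomology of the $N=1$ spinning
  particle disappear on quantization. We prove that the same happens
  for every anomaly-free system of first class constraints, with
  arbitrary structure functions, under two conditions: the even
  constraints are a complete intersection on the body, and there are
  no twists, that is, no points fixed by a supersymmetry of square
  zero. The Moyal cohomology is then the Ext algebra of Dirac's
  module. For algebraic systems, only coisotropic families of twists
  matter, and for gauged supertranslations, we obtain a necessary and
  sufficient condition. The classical remedy for the spinning
  particle, the addition of ghosts for ghosts, turns out to be
  anomalous.
\end{abstract}

\section{Introduction}

\subsection{First class constraints}

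In this article, we ask when a quantized system of first class
constraints satisfies the basic hypothesis of the
Batalin--Fradkin--Vilkovisky (BFV) formalism, the vanishing of
cohomology in negative degree. Getzler found that the $N=1$ spinning
particle violates this hypothesis classically \cite{G1,G2}, but
satisfies it for the Moyal bracket \cite{G3}, and he suggested viewing
its constraints as a quantum complete intersection. His proof follows
explicit cocycles through a spectral sequence. We will see that the
phenomenon is a general one, governed by the zeros of the BRST vector
field.

We work over $\C$, and parity always means total parity. Let $M$ be a
symplectic supermanifold with body $M_0$. Its algebra of functions is
the exterior algebra $\CO(M)=\Lambda_RE$ of a finitely generated
projective module $E$ over $R=\CO(M_0)$. The ring $R$ may consist of
smooth functions, of smooth functions on a cotangent bundle that are
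polynomial along the fibres, or of regular functions on a smooth affine
variety. We call the last of these the \emph{algebraic case}. A bar
denotes reduction modulo the nilpotent ideal generated by the odd
functions.

Adjoin odd ghosts $c^a$, $1\le a\le r$, and even ghosts $\gamma^i$,
$1\le i\le s$, of degree $1$, where $s>0$. Their momenta $b_a$ and
$\beta_i$ have degree $-1$, and
\begin{equation*}
  \{b_a,c^{a'}\}=\delta_a^{a'} , \qquad \{\beta_i,\gamma^j\}=\delta_i^j .
\end{equation*}
We write $\CO$ either for the graded algebra $\CO(M)[c,\gamma,b,\beta]$
(the \emph{polynomial case}), or for its completion, in each degree,
with respect to powers of $\gamma$ (the \emph{complete case}).

A system of first class constraints is an odd function $S\in\CO$ of
degree $1$ such that $\{S,S\}=0$. It has an expansion
\begin{equation*}
  S = c^a h_a + \gamma^i q_i - b_a f^a_{ij} \gamma^i\gamma^j + \cdots ,
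\end{equation*}
in which each omitted term contains $\beta$, or is at least quadratic in
$b$ and $c$. The functions $h_a$ and $q_i$ on $M$ are the even and odd
constraints, and the $f^a_{ij}$ are among the structure functions. The
BRST function of a moment map for a Lie superalgebra $\g$ of dimension
$r|s$ is an example.

The constraints are a \emph{complete intersection} if the Koszul complex
$\CO(M)[b,\beta]$, with differential
\begin{equation*}
  \delta_0 = h_a \frac{\partial}{\partial b_a}
  - q_i \frac{\partial}{\partial\beta_i} ,
\end{equation*}
has no cohomology in negative degree. Odd constraints easily fail this
test. Suppose that $E$ has a basis $\theta^1,\dots,\theta^D$, and let
$\Omega=\theta^1\cdots\theta^D$. If all of the constraints vanish on the odd
fibre over some point of $M_0$, then $\Omega\beta_1^k$ is a nontrivial
cocycle for every $k$.

The even constraints have a Koszul complex of their own on the body.
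Let $e\ge0$ be the least integer such that the Koszul homology of
$\bar h_1,\dots,\bar h_r\in R$ vanishes above degree $e$. In particular,
$e=0$ if these functions form a regular sequence.

\subsection{Twists}

Let $\delta=\{S,-\}$. The zeros of this vector field are cut out by
\begin{equation*}
  J = \{\, \overline{\delta F} \mid F\in\CO \text{ odd} \,\} \subset \bar\CO ,
\end{equation*}
which is a graded ideal, since
$\overline{\delta(gF)}=\bar g\,\overline{\delta F}$ for even $g$. Setting
$\beta=0$, we obtain an ideal $J_0\subset R[\gamma]$. Taking for $F$ the
functions $b_a$, $\theta\in E$ and $c^a$, we see that $J_0$ is generated by
\begin{equation*}
  \bar h_a , \qquad \gamma^i\,\overline{\{q_i,\theta\}} , \qquad
  \bar f^a_{ij}\gamma^i\gamma^j .
\end{equation*}
A \emph{twist} is a zero $(z,\xi)\in M_0\times\C^s$ of $J_0$ with
$\xi\ne0$. It consists of a point $z$ of the constraint surface and a
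supersymmetry $\xi^iq_i$ that fixes $z$ and has square zero there. These
are the backgrounds by which Costello and Li twist supergravity
\cite{CL}; for their worldline version, see Fink, Gou, Holbach and
Hul\'ik \cite{FGHH}.

We say that the system \emph{has no twists} if $J_0$ contains a power of
the ideal $(\gamma)$. For smooth or regular functions, this just means
that the set of twists is empty. Indeed, the degree $s+1$ part of $J_0$
is the image of a map of vector bundles on $M_0$, and forms of degree
at most $2$ in $s$ variables with no common nonzero root generate all
forms of degree $s+1$.

Call a Lie superalgebra $\g$ \emph{anisotropic} if $[\xi,\xi]\ne0$ for
every nonzero odd $\xi\in\g$. The moment maps of such a Lie superalgebra
have no twists. Examples are the $N=1$ supersymmetry algebras in one,
two and three dimensions, and $\mathfrak{osp}(1|2n)$.

\subsection{The Moyal bracket}

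Let $\CA=\CO(M)\ps\hbar$, with a star product
\begin{equation*}
  f\circ g = fg + \sum_{k=1}^\infty \hbar^k\,\Phi_k(f,g) , \qquad
  [f,g] = \hbar\{f,g\} + O(\hbar^2) .
\end{equation*}
As for Fedosov products, we take $\Phi_k$ to be bidifferential, of order
at most $k$ in each variable. Extend the product to
$\CB=\bigoplus_k\CO^k\ps\hbar$ by normal ordering, with $c$ and $\gamma$
to the left of $b$ and $\beta$. (Weyl ordering gives an isomorphic
algebra.) Set
\begin{equation*}
  A = \CA[\hbar^{-1}] , \qquad B = \CB[\hbar^{-1}] .
\end{equation*}
Products in these algebras are written by juxtaposition.

A \emph{quantum BRST charge} is an odd element $S_\hbar\in\CB$ of degree
$1$ and square zero that reduces to $S$ modulo $\hbar$. We assume that
one is given. This is no restriction for a Lie superalgebra with a
quantum moment map (cf.\ \cite{KS}). The \emph{Moyal cohomology}
$H^*(B)$ is the cohomology of the differential $[S_\hbar,-]$.

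Every deformation of $\delta$ to an odd derivation $d$ of $\CB$, of
degree $1$ and square zero, arises from such a charge. To see this,
let $\gh=c^ab_a+\gamma^i\beta_i$, and apply $d$ to the identity
$[\gh,f]=\hbar\deg(f)f$. It follows that $d=\hbar^{-1}[S_\hbar,-]$, with
$S_\hbar=-d(\gh)$.

The algebra $\CB$ acts from the left on $\CA[b,\beta]$, with
$c^a=\hbar\,\partial/\partial b_a$ and $\gamma^i=-\hbar\,\partial/\partial\beta_i$.
The operator $\hbar^{-1}S_\hbar$ preserves this module, and reduces to
$\delta_0$ modulo $\hbar$. Inverting $\hbar$, we obtain the \emph{quantum
Koszul complex}
\begin{equation*}
  K = A[b,\beta] ,
\end{equation*}
a complex of finitely generated free right $A$-modules in nonpositive
degrees. Its top cohomology is Dirac's module
\begin{equation*}
  P = H^0(K) = A/I , \qquad I = \sum_a \hat h_aA + \sum_i \hat q_iA ,
\end{equation*}
where $\hat h_a=\hbar^{-1}S_\hbar\cdot b_a$ and
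$\hat q_i=-\hbar^{-1}S_\hbar\cdot\beta_i$ are the quantum constraints. We say
that the system is a \emph{quantum complete intersection} if $K$ is a
resolution of $P$.

\subsection{Quantum complete intersections}

Our main result places no regularity condition on the odd constraints,
and holds for every choice of star product and quantum BRST charge.

\begin{theorem}\label{A}
  Suppose that $\CO$ is complete and the system has no twists, or that
  $S$ is the BRST function of an anisotropic Lie superalgebra and $\CO$
  is polynomial or complete.
  \begin{enumerate}[a)]
  \item The cohomology $H^k(K)$ vanishes for $k<-e$, and the Moyal
    cohomology $H^k(B)$ vanishes unless $-e\le k\le r$.
  \item If $e=0$, the system is a quantum complete intersection, $P$
    has projective dimension at most $r$, and there is an isomorphism
    of graded algebras
    \begin{equation*}
      H^*(B) \cong \Ext_A^*(P,P) .
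    \end{equation*}
    In particular, $H^0(B)$ is Dirac's algebra of observables
    $\{a\in A\mid aI\subset I\}/I$.
  \end{enumerate}
\end{theorem}

The vanishing theorem of \cite{G3} is an instance of the case $r=s=1$.
Twists may even be present, provided that they are confined to a set
too small to be compatible with the uncertainty principle. In the
algebraic and polynomial case, let
\begin{equation*}
  Z = \{J=0\}\cap\{\gamma\ne0\} \subset M_0\times T^*\C^s .
\end{equation*}

\begin{theorem}\label{B}
  In the algebraic and polynomial case, the conclusions of
  Theorem~\ref{A} hold whenever $Z$ contains no nonempty coisotropic
  subvariety of $M_0\times T^*\C^s$.
\end{theorem}

There is an exact criterion when $S_\hbar$ does not depend on $\beta$.
This covers the gauging of any supertranslation algebra, and more
generally of any Lie superalgebra with $[\g_{\bar0},\g_{\bar1}]=0$. If
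$\F$ is a field containing $\C\ls\hbar$ and $\xi\in\F^s$, the substitution
$\gamma=\xi$ turns $S_\hbar$ into an operator $S_\xi$ of square zero on
$A[c]\otimes_{\C\ls\hbar}\F$, with $b_a$ acting as $\hbar\,\partial/\partial c^a$.
We call this the twisted complex.

\begin{theorem}\label{C}
  In the algebraic case, suppose that $e=0$ and that $S_\hbar$ is
  independent of $\beta$. The following conditions are equivalent:
  \begin{enumerate}[a)]
  \item the system is a quantum complete intersection;
  \item the Moyal cohomology is concentrated in degrees $0\le k\le r$;
  \item the twisted complex is acyclic for every $\F$ and every nonzero
    $\xi\in\F^s$.
  \end{enumerate}
  If they fail, then $H^k(K)\ne0$ for infinitely many $k<0$, and
  $H^k(B)\ne0$ for all $k\ge0$. If they fail and $r=0$, then also
  $H^k(B)\ne0$ for infinitely many $k<0$.
\end{theorem}

Classically, one removes cohomology of negative degree by adding ghosts
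for ghosts, so as to replace the Koszul complex by a Koszul--Tate
resolution \cite{HT}. In Section~5, we show that for the $N=1$ spinning
particle, this resolution cannot be quantized, even to first order. Thus
the complex that is defective classically has a good quantization, while
the one that is classically correct has none.

The earlier results on quantum BRST reduction known to us, apart from
\cite{G3}, start from a classical resolution: see Bordemann, Herbig and
Waldmann \cite{BHW} for regular constraints, and Bordemann, Herbig and
Pflaum \cite{BHP} for singular complete intersections. The
interpretation of BRST cohomology by endomorphisms of a complex of free
modules is due to Sevostyanov \cite{Sev}.

Our method is a form of picture changing \cite{FMS,Bel}, which we
realize by local cohomology in the variables $\gamma$. Boffo, Grassi,
Hul\'ik and Sachs \cite{BGHS} calculated the cohomology of states of
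spinning particles in several pictures, and found that the answers
agree. The importance of odd elements of square zero is familiar from
B{\o}gvad's criterion for an enveloping superalgebra to have finite
global dimension \cite{Bog}, from the work of Duflo and Serganova
\cite{DS}, and from the study of nilpotence varieties \cite{ESW}.

We leave two questions open. We do not know whether, for $r>0$, the
vanishing of $H^k(B)$ for $k<0$ by itself implies the conditions of
Theorem~\ref{C}. Nor do we treat the quantum BV formalism of the
associated AKSZ model, about which Getzler asks in \cite{G3}.

\section{Picture changing}

In this section, we derive the conclusions of Theorem~\ref{A} from a
single condition on $S_\hbar$. Shifts of complexes are accompanied by
shifts of parity, which we suppress, and $\Hom_A$ denotes the complex of
$A$-linear maps of all degrees and both parities.

For a subset $\sigma\subset\{1,\dots,s\}$, let $\CO_\sigma$ be the algebra
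obtained from $\CO$ by inverting the ghosts $\gamma^i$, $i\in\sigma$. The
star product is given by bidifferential operators, so it extends to
\begin{equation*}
  \CB_\sigma = \bigoplus_k \CO_\sigma^k\ps\hbar , \qquad
  B_\sigma = \CB_\sigma[\hbar^{-1}] .
\end{equation*}
The condition in question is that the quantum theory is trivial away
from $\gamma=0$:
\begin{equation}
  \text{for each $i$, there is an odd $G_i\in B_{\{i\}}$ of degree $-1$
    such that $[S_\hbar,G_i]=1$.} \tag{$*$}
\end{equation}

The elements of $B_\sigma$ that vanish at $b=\beta=0$ form a left ideal.
The quotient $C_\sigma$ is a $(B_\sigma,A)$-bimodule, on which $b_a$ and
$\beta_i$ act as $\hbar\,\partial/\partial c^a$ and $\hbar\,\partial/\partial\gamma^i$.
Left multiplication by $S_\hbar$ makes it a complex of right
$A$-modules. In particular,
\begin{equation*}
  C = C_\emptyset = A[c,\gamma]
\end{equation*}
is a complex of finitely generated free modules in nonnegative degrees.
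The complexes $C$ and $K$ are the two pictures that we will compare.

Let $\tilde B$ be the quotient of $B_{\{1,\dots,s\}}$ by the sum of the
$B_\sigma$ with $|\sigma|=s-1$, and define $\tilde C$ in the same way. We
have the augmented \v{C}ech complexes
\begin{gather}
  0 \to B \to \bigoplus_{|\sigma|=1}B_\sigma \to \cdots \to
  \bigoplus_{|\sigma|=s}B_\sigma \to \tilde B \to 0 , \label{cechB} \\
  0 \to C \to \bigoplus_{|\sigma|=1}C_\sigma \to \cdots \to
  \bigoplus_{|\sigma|=s}C_\sigma \to \tilde C \to 0 . \label{cechC}
\end{gather}

\begin{lemma}\label{cech}
  Both sequences are exact, and \eqref{cechC} splits as a sequence of
  graded right $A$-modules.
\end{lemma}
\begin{proof}
  For $\nu\subset\{1,\dots,s\}$, let $B^{(\nu)}$ be the space of series in
  $B_\nu$ all of whose monomials have negative exponent in $\gamma^i$ for
  each $i\in\nu$. Then
  $B_\sigma=\bigoplus_{\nu\subset\sigma}B^{(\nu)}$, and \eqref{cechB} is a
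  finite direct sum of sequences indexed by $\nu$.

  If $\nu$ is a proper subset, the corresponding summand is the tensor
  product of $B^{(\nu)}$ with the augmented cochain complex of the simplex
  on the complement of $\nu$, which is split exact. The remaining summand
  is the isomorphism $B^{(\{1,\dots,s\})}\to\tilde B$. The argument for $C$
  is the same, and here the summands are right $A$-modules.
\end{proof}

In each degree, $\tilde B$ and $\tilde C$ involve only finitely many
monomials in the ghosts and their momenta. This allows us to identify
them.

\begin{lemma}\label{tilde}
  There is an isomorphism of complexes $\tilde C\cong K[s-r]$, and the
  action of $B_{\{1,\dots,s\}}$ induces an isomorphism of complexes
  $\tilde B\cong\Hom_A(C,\tilde C)$.
\end{lemma}
\begin{proof}
  The element
  \begin{equation*}
    \omega = \frac{c^1\cdots c^r}{\gamma^1\cdots\gamma^s} \in \tilde C
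  \end{equation*}
  has degree $r-s$, and is annihilated by the ghosts $c^a$ and
  $\gamma^i$. Hence $u\mapsto u\cdot\omega$ is a map of $B$-modules from
  $K[s-r]$ to $\tilde C$. It takes the monomials in $b$ and $\beta$ to the
  monomial basis of $\tilde C$, up to nonzero constants and powers of
  $\hbar$. This proves the first assertion.

  Let $m$ run over the monomials in $b$ and $\beta$, let $|m|$ be the
  length of $m$, and let $m^*$ be the dual monomial in $c$ and $\gamma$.
  An element of $\tilde B^k$ is a sum $\sum_m u_m\,m$, with
  $u_m\in\tilde C^{k+|m|}$. An element of $\Hom_A^k(C,\tilde C)$ is given
  by its values on the $m^*$, which lie in the same modules. These
  modules vanish for all but finitely many $m$.

  The operator $u\,m$ annihilates $n^*$ if $|n|\le|m|$ and $n\ne m$, and
  sends $m^*$ to a nonzero constant times $\hbar^{|m|}u$. Thus the map
  $\tilde B^k\to\Hom_A^k(C,\tilde C)$ is triangular, with invertible
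  diagonal entries.
\end{proof}

\begin{lemma}\label{picture}
  If $(*)$ holds, then $C$ and $K[-r]$ are homotopy equivalent complexes
  of right $A$-modules, and the action $B\to\End_A(C)$ is a
  quasi-isomorphism of dg algebras.
\end{lemma}
\begin{proof}
  Let $\sigma$ be nonempty, and choose $i\in\sigma$. Left multiplication by
  $G_i$ is a contracting homotopy for $B_\sigma$, and an $A$-linear
  contracting homotopy for $C_\sigma$.

  By Lemma~\ref{cech}, the sequence \eqref{cechC} breaks into $s$ short
  exact sequences of complexes, each split as a sequence of graded
  modules. These give distinguished triangles in the homotopy category,
  with contractible middle terms. Therefore $\tilde C\simeq C[s]$, and
  the first assertion follows from Lemma~\ref{tilde}.

  Apply $\Hom_A(C,-)$ to \eqref{cechC}. The resulting sequence is exact,
  and the maps $B_\sigma\to\Hom_A(C,C_\sigma)$ define a morphism to it from
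  \eqref{cechB}. The $s$ middle terms of both sequences are acyclic, and
  the morphism is an isomorphism on the last terms, by
  Lemma~\ref{tilde}. It is therefore a quasi-isomorphism on the first
  terms.
\end{proof}

The complex $K$ is bounded above for trivial reasons. A lower bound for
the cohomology of $C$ comes from the even constraints alone.

\begin{lemma}\label{depth}
  $H^k(C)=0$ for $k<r-e$.
\end{lemma}
\begin{proof}
  The operator $S_\hbar$ preserves $\CA[c,\gamma]\subset C$, and reduces
  modulo $\hbar$ to multiplication by $c^ah_a+\gamma^iq_i$. Filter
  $\CO(M)[c,\gamma]$ by powers of the ideal generated by $E$. This
  filtration is finite, and the functions $q_i$ lie in the ideal. Hence
  the associated graded complex is
  \begin{equation*}
    \Lambda_RE \otimes_R \bigl( R[c] , c^a\bar h_a \bigr) \otimes \C[\gamma] .
  \end{equation*}
  The cohomology of $R[c]$ in degree $k$ is the Koszul homology of the
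  functions $\bar h_a$ in degree $r-k$. Since $E$ is projective and
  $\gamma$ has positive degree, $\CO(M)[c,\gamma]$ has no cohomology in
  degree $k<r-e$.

  A cocycle in $\CA[c,\gamma]$ of such a degree is thus a coboundary plus
  $\hbar$ times a cocycle. Iterating, and using completeness in $\hbar$,
  we see that it is a coboundary.
\end{proof}

\begin{corollary}\label{main}
  Condition $(*)$ implies the conclusions of Theorem~\ref{A}.
\end{corollary}
\begin{proof}
  By Lemmas~\ref{picture} and~\ref{depth}, $H^k(K)\cong H^{k+r}(C)$
  vanishes for $k<-e$. Lemma~\ref{picture} also gives two descriptions of
  the Moyal cohomology:
  \begin{equation*}
    H^k(B) \cong H^k\bigl(\Hom_A(C,K[-r])\bigr) \cong H^k\bigl(\End_A(K)\bigr) .
  \end{equation*}
  The complex $C$ lies in degrees $\ge0$ and $K[-r]$ in degrees $\le r$,
  so the first description shows that $H^k(B)=0$ for $k>r$.

  Since $K$ is a bounded above complex of free modules, the second
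  description identifies $H^k(B)$ with the morphisms $K\to K[k]$ in the
  derived category, compatibly with products. The cohomology of $K$ lies
  in degrees $-e$ to $0$, so there are no such morphisms for $k<-e$.

  If $e=0$, then $K$ is a free resolution of $P$, and
  $H^*(B)\cong\Ext_A^*(P,P)$. For any right $A$-module $V$, the group
  $\Ext_A^k(P,V)\cong H^k(\Hom_A(C[r],V))$ vanishes for $k>r$.
\end{proof}

Even when $(*)$ fails, the sequence \eqref{cechC} locates the classes of
negative degree. Let $T$ be the total complex of its $s$ middle terms,
placed in \v{C}ech degrees $0$ to $s-1$; this is the complex of states on
the open set $\gamma\ne0$. There is a distinguished triangle
$K[-r]\to C\to T$, and if $e=0$, Lemma~\ref{depth} gives
\begin{equation*}
  H^{-k}(K) \cong H^{r-k-1}(T) , \qquad k>0 .
\end{equation*}

The proofs of Lemmas~\ref{cech}--\ref{picture} also apply to ghosts of
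arbitrary positive degrees, on replacing the shift $r$ by
\begin{equation*}
  \ell = \sum_a \deg c^a - \sum_i \bigl( \deg\gamma^i - 1 \bigr) .
\end{equation*}
Under condition $(*)$, the Moyal cohomology is then calculated by both
$\Hom_A(C,K[-\ell])$ and $\Hom_A(K[-\ell],C)$, so it lies in degrees
$|k|\le\ell$. The number $\ell$ is the formal dimension that appears in
Halperin's finiteness theorem for Sullivan algebras \cite{Hal}.

\section{The Moyal cohomology of first class constraints: case without
  twists}

In this section, we verify condition $(*)$ under the hypotheses of
Theorem~\ref{A}.

\begin{lemma}\label{nilpotent}
  If $J$ contains a power of each ghost $\gamma^i$, then $(*)$ holds.
\end{lemma}
\begin{proof}
  Choose an odd function $F$ of degree $m-1$ such that
  $\overline{\delta F}=(\gamma^i)^m$. The function $\delta F$ differs from
  $(\gamma^i)^m$ by a nilpotent, so it is invertible in $\CO_{\{i\}}$.
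  Hence
  \begin{equation*}
    u = \hbar^{-1}[S_\hbar,F] = \delta F + O(\hbar)
  \end{equation*}
  is invertible in $\CB_{\{i\}}$. The element $u$ commutes with $S_\hbar$,
  and so does its inverse. We may take $G_i=\hbar^{-1}Fu^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
  By Corollary~\ref{main} and Lemma~\ref{nilpotent}, it suffices to show
  that $J$ contains a power of $(\gamma)$.

  For the BRST function of a Lie superalgebra, the elements
  $\overline{\delta c^a}$ of $J$ are nonzero constant multiples of the
  components of $[\gamma,\gamma]$. If the Lie superalgebra is anisotropic,
  these quadrics generate an ideal containing a power of $(\gamma)$, by
  the Nullstellensatz.

  Now suppose that $\CO$ is complete, and that $(\gamma)^m\subset J_0$.
  Each monomial $\gamma^\alpha$ of degree $m$ agrees at $\beta=0$ with an
  element $j_\alpha\in J$ of degree $m$. Every term of the difference
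  contains $\beta$, and hence at least $m+1$ factors of $\gamma$. Thus
  \begin{equation*}
    \gamma^\alpha = j_\alpha + \sum_{|\alpha'|=m} g_{\alpha\alpha'}\,\gamma^{\alpha'} ,
  \end{equation*}
  where the $g_{\alpha\alpha'}$ are power series in the products
  $\beta_i\gamma^j$ without constant term. The matrix $1-g$ is invertible by
  completeness, so $\gamma^\alpha\in J$.
\end{proof}

As an example, let $M$ have coordinates consisting of $2n$ even vectors
$z_i$ and one odd vector $\theta$ in $\C^D$, with the Poisson bracket
determined by a symplectic form on $\C^{2n}$ and the inner product on
$\C^D$. The constraints
\begin{equation*}
  q_i = z_i\cdot\theta , \qquad h_{ij} = z_i\cdot z_j
\end{equation*}
form a moment map for $\mathfrak{osp}(1|2n)$. They vanish on the odd
fibre over the origin, so the classical Koszul complex has cohomology in
every negative degree.

The solutions of $h_{ij}=0$ that span a subspace of dimension
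$\rho$ have codimension $(2n-\rho)(D-\rho)+\rho(\rho+1)/2$. This is at
least $n(2n+1)$ for every $\rho\le 2n$ when $D\ge4n-1$, and then $e=0$.
In this range, the system is a quantum complete intersection, and its
Moyal cohomology lies in degrees $0$ to $n(2n+1)$.

\section{The Moyal cohomology of first class constraints: case with
  twists}

Throughout this section, we are in the algebraic case. We begin with two
lemmas that convert acyclicity into condition $(*)$. The first uses a
rescaling of the odd variables like that of \cite{G0}.

\begin{lemma}\label{gldim}
  Let $X$ be a symplectic supermanifold with $\CO(X)=\Lambda_{R'}E'$,
  whose body is a smooth affine variety. For any star product as in
  Section~1.3, the ring $\CO(X)\ls\hbar$ is Noetherian and has finite
  global dimension.
\end{lemma}
\begin{proof}
  The ring $\CO(X)\ps\hbar$ is complete, with Noetherian quotient
  $\CO(X)$, so it is Noetherian. Let $t=\hbar^{1/2}$, and set
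  \begin{equation*}
    \CD' = \bigoplus_j t^{-j}\,(\Lambda^jE')\ps t \subset \CO(X)\ls t .
  \end{equation*}
  A differential operator of order $k$ lowers exterior degree by at most
  $k$. It follows that $\CD'$ is a subalgebra, and that $R'$ is a central
  subalgebra of $\CD'/t\CD'$. In this quotient, we have
  \begin{equation*}
    [\theta/t,\theta'/t] = \overline{\{\theta,\theta'\}} , \qquad \theta,\theta'\in E' .
  \end{equation*}
  Filtering by exterior degree, we see that $\CD'/t\CD'$ is the Clifford
  algebra of this bilinear form.

  The form is nondegenerate, because $X$ is symplectic. Its Clifford
  algebra is therefore separable and projective over the regular ring
  $R'$, and has finite global dimension. The ring $\CD'$ is complete in
  $t$, hence Noetherian, and $t$ is a central nonzerodivisor in its
  Jacobson radical. By \cite[Theorem 7.3.7]{MR}, $\CD'$ has finite global
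  dimension, and so does its localization $\CO(X)\ls t$.

  The latter ring is free over $\CO(X)\ls\hbar$, and contains it as a
  bimodule direct summand. The lemma follows by
  \cite[Theorem 7.2.8]{MR}.
\end{proof}

\begin{lemma}\label{contract}
  Let $\CR$ be a Noetherian superalgebra of finite global dimension, and
  let $Q\in\CR$ be odd, with $Q^2=0$. If left or right multiplication by
  $Q$ is exact, then $[Q,G]=1$ for some odd $G\in\CR$.
\end{lemma}
\begin{proof}
  By symmetry, we may suppose that left multiplication is exact. The
  exact sequence of right modules
  \begin{equation*}
    0 \to Q\CR \to \CR \to Q\CR \to 0
  \end{equation*}
  exhibits $Q\CR$ as its own $n$th syzygy for every $n$, so $Q\CR$ is
  projective. Choose a section $G':Q\CR\to\CR$. The endomorphism
  $G=G'(1-G'Q)$ of the right module $\CR$ satisfies $QG+GQ=1$. It is left
  multiplication by an element of $\CR$, of which we take the odd part.
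\end{proof}

We will use Gabber's theorem \cite[Theorem II]{Gab} in the following
form. Let $\CR$ be a flat algebra over $\C[\hbar]/(\hbar^2)$ such that
$\CR/\hbar\CR$ is commutative and Noetherian. Let $L$ be a finitely
generated $\CR$-module that is flat over $\C[\hbar]/(\hbar^2)$. Then the
radical of the annihilator of $L/\hbar L$ is closed under the Poisson
bracket of $\CR/\hbar\CR$.

\begin{proof}[Proof of Theorem~\ref{B}]
  Fix $i$, and let $\CD=\CO_{\{i\}}\ps\hbar$, regarded as a superalgebra
  without its grading by degree. Lemma~\ref{gldim} applies to
  $\CD[\hbar^{-1}]$. Consider the right ideals
  \begin{equation*}
    \mathcal{Z} = \{ z\in\CD \mid S_\hbar z=0 \} , \qquad
    \mathcal{Z}' = \{ z\in\CD \mid \hbar^nz\in S_\hbar\CD \text{ for some } n \} .
  \end{equation*}
  The quotient $L=\mathcal{Z}/\mathcal{Z}'$ is a finitely generated right
  $\CD$-module without $\hbar$-torsion.

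  Let $F\in\CO$ be odd, and let $u=\hbar^{-1}[S_\hbar,F]$. If
  $z\in\mathcal{Z}$, then $\hbar uz=S_\hbar Fz$, so that
  $uz\in\mathcal{Z}'$. Since $u$ is even, $zu-uz=\hbar w$ for some
  $w\in\CD$. Both $zu$ and $uz$ lie in $\mathcal{Z}$, hence so does $w$.
  Thus $Lu\subset\hbar L$, and $\delta F$ annihilates $L/\hbar L$.

  Apply Gabber's theorem to $L/\hbar^2L$, which is finitely generated
  over the even part of $\CD/\hbar^2\CD$. It shows that the support of
  $L/\hbar L$ is a coisotropic subvariety of the open set $\gamma^i\ne0$
  in $M_0\times T^*\C^s$. We have just seen that this support lies in
  $Z$, so it is empty. By Nakayama's lemma, $L=0$.

  This means that left multiplication by $S_\hbar$ is exact on
  $\CD[\hbar^{-1}]$. Lemma~\ref{contract} gives an odd element $G$ with
  $[S_\hbar,G]=1$, and its component of degree $-1$ lies in $B_{\{i\}}$.
  Hence $(*)$ holds, and we conclude by Corollary~\ref{main}.
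\end{proof}

For instance, let $M=\C^2\times\Pi(\mathfrak{sl}_2\oplus\mathfrak{sl}_2^\vee)$,
and take as the only constraint the BRST function $q$ of the action of
$\mathfrak{sl}_2$ on $\C^2$, so that $S=\gamma q$. This system has twists,
but they all lie over the origin of $\C^2$. By Theorem~\ref{B}, its Moyal
cohomology is concentrated in degree $0$.

\begin{proof}[Proof of Theorem~\ref{C}]
  The subalgebra $A'=A[b,c]$ of $B$ is a matrix algebra over $A$:
  \begin{equation*}
    A' \cong \End_A(A[c]) \cong \End_A(A[b]) .
  \end{equation*}
  By hypothesis, $S_\hbar$ lies in $A'[\gamma]$, where the ghosts
  $\gamma^i$ are central. The rings $\CR_i=A'[\gamma][1/\gamma^i]$ are
  Noetherian of finite global dimension, by Lemma~\ref{gldim} and
  Hilbert's syzygy theorem. Introduce a further condition:
  \begin{enumerate}[d)]
  \item for each $i$, there is an odd $G\in\CR_i$ such that $[S_\hbar,G]=1$.
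  \end{enumerate}
  This implies $(*)$, and hence a) and b), by Corollary~\ref{main}. It
  implies c), on substituting $\gamma=\xi$.

  Suppose that $H^k(K)=0$ for $k\ll0$. Since $A$ has finite global
  dimension, $K$ is homotopy equivalent to a bounded complex of
  projective modules. Therefore $K^\vee=\Hom_A(K,A)$ has bounded
  cohomology. The graded dual of $\C\ls\hbar[\beta]$ is free of rank one
  over $\C\ls\hbar[\gamma]$, so that
  \begin{equation*}
    K^\vee \cong \Hom_A(A[b],A)\otimes\C[\gamma] .
  \end{equation*}
  Thus the right module $A'[\gamma]$ is a direct sum of $2^r$ shifted
  copies of $K^\vee$, and right multiplication by $S_\hbar$ on $A'[\gamma]$
  has bounded cohomology. The ghost $\gamma^i$ has degree $1$, so it acts
  nilpotently on this cohomology. Hence right multiplication by
  $S_\hbar$ is exact on $\CR_i$, and d) follows by Lemma~\ref{contract}.
  In particular, a) implies d).

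  Suppose that $H^k(B)=0$ for some $k\ge0$. The cocycle $(\gamma^i)^k$
  is then a coboundary. Dividing by $(\gamma^i)^k$ in $B_{\{i\}}$, we obtain
  $(*)$, and hence a). In particular, b) implies a).

  Suppose that d) fails for the index $i$. The left module $A'[\gamma]$
  is a direct sum of shifted copies of $C$, so by Lemma~\ref{contract},
  $H=H^*(C)$ does not vanish on inverting $\gamma^i$. This is a finitely
  generated module over the Noetherian ring $A[\gamma]$. Its annihilator in
  $\C\ls\hbar[\gamma]$ has a minimal prime $\p$ not containing $\gamma^i$,
  and $H_\p$ is nonzero and annihilated by a power of $\p$.

  Let $y_1,\dots,y_n$ be a regular system of parameters of the local ring
  $\C\ls\hbar[\gamma]_\p$, over which $C_\p$ is free. Let
  $Y_j=C_\p/(y_1,\dots,y_j)$. There are exact sequences of
  $\mathbb{Z}/2$-graded complexes
  \begin{equation*}
    0 \to Y_{j-1} \xrightarrow{\ y_j\ } Y_{j-1} \to Y_j \to 0 .
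  \end{equation*}
  A nilpotent endomorphism of a nonzero module is not invertible. By
  induction, the cohomology of each $Y_j$ is nonzero and annihilated by a
  power of $\p$. Now $Y_n$ is the twisted complex for the residue field
  $\F$ of $\p$ and the image $\xi\ne0$ of $\gamma$. Thus c) fails.

  This proves that the four conditions are equivalent, together with the
  first two assertions about their failure. Finally, let $r=0$. The map
  $f\mapsto f\cdot1$ is a morphism of complexes $B\to K$. Right
  multiplication by the ghosts $\gamma^i$ gives commuting endomorphisms of
  the complex $B$, and their Koszul complex is a finite resolution of
  $K$: this holds modulo $\hbar$, and lifts by completeness. Hence if the
  cohomology of $B$ is bounded below, so is that of $K$.
\end{proof}

The hypothesis on $Z$ in Theorem~\ref{B} cannot be dropped. Let
$M=T^*\C^D\times\Pi T^*\C^D$ and $S=\gamma\,p_a\theta^a$, where
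$\{\theta^a,\theta^b\}=0$. Here $e=0$, and $Z=\{p=0,\ \gamma\ne0\}$ is
coisotropic. For the Moyal product, the constraint acts on polynomial
differential forms as $\hbar$ times the exterior derivative, which is not
exact. By Lemma~\ref{contract}, the twisted complex is not acyclic, and
by Theorem~\ref{C}, the Moyal cohomology is nonzero in infinitely many
negative degrees.

\section{The $N=1$ spinning particle}

We return to functions of any of the three kinds. Let $q$ be an odd
function on $M$, let $h=\half\{q,q\}$, and suppose that $\bar h$ is not a
zero divisor in $R$. Filtering by exterior degree, we see that $h$ is
not a zero divisor in $\CO(M)$. The $N=1$ spinning particle in a
gravitational and magnetic background is the case
$M=T^*U\times\Pi\mathbb{R}^{D-1,1}$ and $q=p_a\theta^a$, for which
$\bar h=\half\eta^{ab}p_ap_b$.

Any odd lift $\hat q\in\CA$ of $q$ determines a quantum BRST charge
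\begin{equation*}
  S_\hbar = \gamma\,\hat q + c\,\hat h - b\,\gamma^2 , \qquad
  \hat h = \hbar^{-1}\hat q^{\,2} .
\end{equation*}
Since $\hat h$ is not a zero divisor in $A$, neither is $\hat q$. Dirac's
module is $P=A/\hat qA$, and it has the free resolution
$0\to A\to A\to P\to0$. Theorem~\ref{A} now gives all of the Moyal
cohomology groups.

\begin{corollary}
  \begin{equation*}
    H^k(B) \cong
    \begin{cases}
      \{ a\in A \mid a\hat q\in\hat qA \}/\hat qA , & k=0 , \\
      A/(\hat qA+A\hat q) , & k=1 , \\
      0 , & \text{otherwise.}
    \end{cases}
  \end{equation*}
\end{corollary}

We now consider the classical alternative, a Koszul--Tate resolution of
$\CO(M)/(q,h)$. A quantization of the associated BFV charge, acting on
the ghost momenta as in Section~1.3, would deform this resolution to a
complex of free $\CA$-modules.

\begin{theorem}\label{D}
  The following conditions are equivalent:
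  \begin{enumerate}[a)]
  \item the constraints $q$ and $h$ are a complete intersection;
  \item some free resolution of $\CO(M)/(q,h)$ deforms to a complex of
    free right $\CA/\hbar^2\CA$-modules;
  \item $\CO(M)/(q,h)$ deforms to a right $\CA/\hbar^2\CA$-module $\CP$
    that is flat over $\C[\hbar]/(\hbar^2)$.
  \end{enumerate}
  For the $N=1$ spinning particle, they fail for every star product.
\end{theorem}
\begin{proof}
  If a) holds, the complex $\CA[b,\beta]$ of Section~1.3 deforms a
  resolution, which gives b). The zeroth cohomology of a flat deformation
  of a resolution is flat, so b) implies c).

  Assume c), and let $v\in\CP$ be an even lift of $1$. Since $vq$ lies in
  $\hbar\CP=\hbar v\CA$, there is an odd lift $\hat q$ of $q$ such that
  $v\hat q=0$. Working modulo $\hbar^2$, we have
  $\hat q\circ\hat q=\hbar h$.

  Let $a\in\CO(M)$ satisfy $qa=0$, so that $\hat q\circ a=\hbar w$ for some
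  $w\in\CO(M)$. Then $\hbar vw=0$, and flatness shows that
  $w=qw_1+hw_2$ for some $w_1,w_2\in\CO(M)$. It follows that
  \begin{equation*}
    \hbar\,ha = \hat q\circ\hat q\circ a = \hbar\,qw = \hbar\,hqw_2 .
  \end{equation*}
  As $h$ is not a zero divisor, $a=qw_2$.

  Thus multiplication by $q$ is exact on $\CO(M)$. The complex
  $\CO(M)[\beta]$ is then a resolution of $\CO(M)/(q)\cong q\,\CO(M)$, on
  which $h$ acts injectively. This proves a).

  For the spinning particle, $\Omega=\theta^1\cdots\theta^D$ is annihilated
  by $q$. It is not a multiple of $q$, since $q$ vanishes at $p=0$. Hence
  multiplication by $q$ is not exact, and c) fails.
\end{proof}

\end{document}
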